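\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extending Latin Boxes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Latin box is an $m_1\times\dots\times m_d$ array on $n$ symbols with no symbol repeated on an axis-parallel line. For $d=2$, Ryser's theorem decides whether the box extends to a Latin square of order $n$ by counting the occurrences of each symbol. We prove an asymptotic form of this theorem in every dimension. Counting in the sections of a box gives necessary inequalities, which are alternately lower and upper bounds. For fixed $d$ and $\eps$ and large $n$, a box with sides at least $\eps n$ that satisfies them with margin $\eps$ extends to a Latin hypercube of order $n$. A box that merely satisfies them extends after at most $\eps n$ layers are deleted in each direction. The same results hold for large sets of Steiner systems $S(d-1,d,v)$, giving a higher-dimensional form of Cruse's theorem. Some loss is unavoidable: for every $d\geq3$, it is NP-complete to decide whether a box satisfying the inequalities extends.
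\end{abstract}

\maketitle

\section{Introduction}

A \emph{Latin box} on $n$ symbols is an $m_1\times\dots\times m_d$ array, with every $m_i\leq n$, in which no symbol is repeated on an axis-parallel line. If every side equals $n$, it is a \emph{Latin hypercube} of order $n$. A box \emph{extends} if it occupies a corner of a Latin hypercube of order $n$ on the same symbols. Fixing one coordinate of a box gives a \emph{layer}, and fixing all but $s$ coordinates gives an $s$-dimensional \emph{section}.

In two dimensions the extension problem is completely solved. M.~Hall~\cite{Hall} proved that every $k\times n$ Latin rectangle extends. Ryser~\cite{Ryser} proved that an $m_1\times m_2$ rectangle extends exactly when every symbol occurs at least $m_1+m_2-n$ times. Cruse~\cite{CruseSym} found the symmetric counterpart. In graph terms, a proper edge-coloring of $K_m$ with $v-1$ colors extends to a one-factorization of $K_v$, for even $v$, exactly when every color occurs at least $m-v/2$ times.

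The search for three-dimensional versions of these theorems is the stated motivation of Bahmanian's paper~\cite{BahCruse}, which proves a Ryser-type theorem for one-factorizations of complete $3$-uniform hypergraphs. More recently he determined when one symmetric layer-rainbow Latin cube embeds in another~\cite{BahExt}. In a layer-rainbow cube the Latin condition is imposed on layers. Each symbol then forms a one-factor of a hypergraph, and fair detachment turns a solution of the counting problem into an actual cube.

When the condition is imposed on lines, each symbol of a cube forms a Latin square, and even Hall's theorem fails. Hor\'ak~\cite{Horak} found $n\times n\times(n-2)$ boxes that do not extend, and Kochol~\cite{Kochol} found such $n\times n\times k$ boxes whenever $n/2<k\leq n-2$; see also~\cite{BCMPW}. The positive results are of a different kind from Ryser's theorem. Cruse~\cite{CruseCube} and Potapov~\cite{Potapov} embed partial Latin cubes in cubes of polynomially larger order. Denley and \"Ohman~\cite{DenleyOhman} extend certain boxes in two of the three directions. Keevash's decomposition theorem~\cite{Keevash2} implies that a box extends if its sides are a sufficiently small fraction of $n$.

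We show that counting nevertheless decides the problem in every dimension, up to lower-order terms. Let $T$ be a section in which the coordinates in $I$ vary, where $s=|I|\geq2$. Let $\mu(T,\sigma)$ be the number of occurrences of the symbol $\sigma$ in $T$, and put
\begin{equation}\label{eq:ryser}
 N(T,\sigma)=\frac1n\prod_{i\in I}(n-m_i)+(-1)^s\Bigl(\mu(T,\sigma)-\frac1n\prod_{i\in I}m_i\Bigr).
\end{equation}
In any extension, $N(T,\sigma)$ is the number of occurrences of $\sigma$ in the corner opposite to $T$ (Lemma~\ref{lem:fractional}). So the inequalities $N(T,\sigma)\geq0$ are necessary, and we call them \emph{Ryser's inequalities}. For $s=2$ they are Ryser's condition. For $d=3$ there is one further family: no symbol occurs more than
\[
 n^2-n(m_1+m_2+m_3)+m_1m_2+m_1m_3+m_2m_3
\]
times in the box. Table~\ref{tab:example} shows that this does not follow from the conditions on layers.

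\begin{table}[htbp]
\centering
\caption{A $3\times3\times3$ box on five symbols. Every layer, in each direction, satisfies Ryser's condition, but $0$ occurs nine times and at most seven are allowed.}
\label{tab:example}
\begin{tabular}{|c|c|c|}\hline 0&2&4\\ \hline 2&3&0\\ \hline 4&0&1\\ \hline\end{tabular}\qquad
\begin{tabular}{|c|c|c|}\hline 1&4&0\\ \hline 4&0&2\\ \hline 0&2&3\\ \hline\end{tabular}\qquad
\begin{tabular}{|c|c|c|}\hline 3&0&2\\ \hline 0&1&4\\ \hline 2&4&0\\ \hline\end{tabular}
\end{table}

The natural scale of $N(T,\sigma)$ is $n^{s-1}$. Our main theorem says that any fixed margin on this scale is enough.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\eps>0$, and let $n$ be sufficiently large. Suppose that every side of a $d$-dimensional Latin box on $n$ symbols is at least $\eps n$, and that
\[
 N(T,\sigma)\geq\eps n^{s-1}
\]
for every symbol $\sigma$ and every section $T$ of dimension $s\geq2$. Then the box extends.
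\end{theorem}

The box may use all $n$ symbols, and its sides may be any fixed fraction of $n$ below $1$. Without a margin, and with no restriction on the sides, we obtain the following.

\begin{theorem}\label{thm:delete}
Let $d\geq3$ and $\eps>0$, and let $n$ be sufficiently large. If a $d$-dimensional Latin box on $n$ symbols satisfies Ryser's inequalities, then one can delete at most $\eps n$ layers in each direction so that the remaining box extends.
\end{theorem}

These theorems are asymptotic, whereas Ryser's is exact. Our third result shows that, unless $\mathrm{NP}=\mathrm{coNP}$, no exact criterion for $d\geq3$ can have efficiently verifiable obstructions. Colbourn~\cite{Colbourn} proved hardness for partial Latin squares with arbitrarily placed entries. Here the filled cells form a box.

\begin{theorem}\label{thm:hard}
For every $d\geq3$, it is NP-complete to decide whether a $d$-dimensional $n\times\dots\times n\times(n-3)$ Latin box on $n$ symbols extends. Every such box satisfies Ryser's inequalities.
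\end{theorem}

We prove Theorems~\ref{thm:main} and~\ref{thm:delete} in a setting that also contains large sets of Steiner systems, which generalize the one-factorizations in Cruse's theorem. As in Hilton's method of amalgamation~\cite{Hilton}, we first treat all new coordinate values alike. This gives a fractional extension. We round it using the scheme of random reserve, nibble and greedy cover from the proofs of the existence of designs~\cite{Keevash1,GKLO}, and finish with a theorem of Keevash. That theorem does not apply directly, because the symbols missing from the lines of the box follow an arbitrary pattern and there are no spare symbols. We therefore complete these lines exactly by switchings, and then show that no divisibility obstruction remains.

\section{Hypergraph formulation and the extension theorem}\label{sec:main}

The following setting is a case of Cameron's generalized designs~\cite{Cameron}. Fix $d\geq3$ and positive integers $d_1,\dots,d_r$ with sum $d$. Let $X$ be the disjoint union of sets $X_1,\dots,X_r$ with $|X_i|=n+d_i-1$, and let $\Sigma$ be a set of $n$ symbols. A \emph{cell} is a subset of $X$ with $d_i$ points in each $X_i$. A \emph{face} is a subset of a cell, and a \emph{line} is a face of size $d-1$. Let $\kappa(U)$ be the number of cells containing the face $U$, so $\kappa(U)=n$ for every line. We write $S+v$ and $S-v$ for adding and removing one element.

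A coloring of some cells with symbols is \emph{Latin} if cells containing a common line have different symbols. A \emph{Latin array} is a Latin coloring of all cells, and $n$ is \emph{admissible} if one exists. For $r=d$, Latin arrays are Latin hypercubes, and every $n$ is admissible. For $r=1$ they are \emph{large sets}, that is, partitions of the $d$-subsets of $X$ into Steiner systems $S(d-1,d,n+d-1)$.

Fix a set $A\subseteq X$ of \emph{old} points. The points of $B=X\setminus A$ are \emph{new}, and we put $A_i=A\cap X_i$ and $B_i=B\cap X_i$. A \emph{box} is a Latin coloring of all cells contained in $A$. For a face $S\subseteq A$, let $C(S)$ be the set of cells $c$ with $c\cap A=S$. Let $\beta(S)$ be the number of cells of the box containing $S$, and let $\mu(S,\sigma)$ be the number of these with symbol $\sigma$. Put
\[
 N(S,\sigma)=\frac{|C(S)|}n+(-1)^{d-|S|}\Bigl(\mu(S,\sigma)-\frac{\beta(S)}n\Bigr).
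\]
For $r=d$ and $|S|\leq d-2$, this is~\eqref{eq:ryser}. It equals $\mu(S,\sigma)$ if $S$ is a cell and $1-\mu(S,\sigma)$ if $S$ is a line, so in these two cases it is $0$ or $1$.

\medskip
\noindent\textit{The fractional problem.}
A \emph{fractional extension} of the box is a function $w(c,\sigma)\geq0$ with three properties. It sums to $1$ over the symbols, for each cell. It sums to $1$ over the cells containing a line, for each line and symbol. Finally, $w(c,\sigma)=1$ whenever $c$ has symbol $\sigma$ in the box.

\begin{lemma}\label{lem:fractional}
Every fractional extension satisfies $\sum_{c\in C(S)}w(c,\sigma)=N(S,\sigma)$. Conversely, if $N(S,\sigma)\geq0$ for all $S$ and $\sigma$, then
\begin{equation}\label{eq:w}
 w(c,\sigma)=\frac{N(c\cap A,\sigma)}{|C(c\cap A)|}
\end{equation}
is a fractional extension.
\end{lemma}

\begin{proof}
Fix $\sigma$, and for a face $U$ put $g(U)=\sum_{c\supseteq U}(w(c,\sigma)-1/n)$. If $|U\cap X_i|<d_i$, then
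\begin{equation}\label{eq:double}
 \sum_{v\in X_i\setminus U}g(U+v)=(d_i-|U\cap X_i|)\,g(U).
\end{equation}
For a fractional extension, $g$ vanishes on lines, and hence on all faces of size less than $d$. By inclusion--exclusion,
\[
 \sum_{c\in C(S)}\Bigl(w(c,\sigma)-\frac1n\Bigr)=\sum_{S\subseteq U\subseteq A}(-1)^{|U\setminus S|}g(U)
 =(-1)^{d-|S|}\Bigl(\mu(S,\sigma)-\frac{\beta(S)}n\Bigr),
\]
where $U$ runs over faces. This proves the first claim.

Now define $w$ by~\eqref{eq:w}. It agrees with the box. Since $\sum_\sigma N(S,\sigma)=|C(S)|$, it has sum $1$ in each cell, and $N(S,\sigma)=0$ whenever $C(S)$ is empty. It remains to show that $g(U)=0$ when $|U|<d$. We use induction on $|U\cap B|$. If $U\subseteq A$, then
\[
 g(U)=\sum_{U\subseteq S\subseteq A}\Bigl(N(S,\sigma)-\frac{|C(S)|}n\Bigr)
 =\sum_{U\subseteq c\subseteq A}\Bigl(\mu(c,\sigma)-\frac1n\Bigr)\sum_{U\subseteq S\subseteq c}(-1)^{|c\setminus S|}=0.
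\]
Otherwise write $U=U'+b$ with $b\in B_i$, and apply~\eqref{eq:double} to $U'$. The right side and the terms with $v\in A_i$ vanish by induction. The terms with $v\in B_i$ are equal by symmetry, so they vanish too.
\end{proof}

Theorem~\ref{thm:main} is the case $r=d$ of the next statement.

\begin{theorem}\label{thm:general}
Let $\eps>0$, and let $n$ be admissible and sufficiently large in terms of $d$ and $\eps$. Suppose that $|A_i|\geq\eps n$ for all $i$, and that $N(S,\sigma)\geq\eps n^{d-|S|-1}$ for every symbol $\sigma$ and every face $S\subseteq A$ with $|S|\leq d-2$. Then the box extends to a Latin array.
\end{theorem}

\medskip
\noindent\textit{Tools.}
The first tool is the case $\delta=1/2$ of a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}. For a function $\omega$ on the edges of a hypergraph, $\omega(\cc M)$ denotes its sum over a set $\cc M$ of edges.

\begin{lemma}\label{lem:nibble}
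Let $k\geq2$ and $\xi=1/(100k^2)$, and let $\Delta$ be sufficiently large. Let $\Gamma$ be a $k$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\xi^2})$ edges. Given at most $\exp(\Delta^{\xi^2})$ nonnegative functions $\omega$ on its edges, each with $\omega(\Gamma)\geq\Delta^{3/2}\max\omega$, there is a matching $\cc M$ with $\omega(\cc M)=(1\pm\Delta^{-\xi})\,\omega(\Gamma)/\Delta$ for all of them.
\end{lemma}

For the second, let $H$ and $G$ be $d$-uniform hypergraphs whose vertex sets are partitioned into corresponding classes. The \emph{type} of a vertex set lists the sizes of its intersections with the classes. The \emph{degree vector} of a set $f$ lists, for each type, the number of edges of that type containing $f$. We call $G$ \emph{$H$-divisible} if each edge type of $G$ occurs in $H$, and the degree vector of each set $f$ in $G$ is an integer combination of degree vectors in $H$ of sets with the same type as $f$.

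The \emph{density} of a type in $G$ is the proportion of sets of that type which are edges. We call $G$ \emph{$(\delta,h)$-typical} if the following holds for every class $V$ and any $j\leq h$ distinct $(d-1)$-sets $f_1,\dots,f_j$. The number of $v\in V$ for which every $f_i+v$ is an edge is $(1\pm j\delta)|V|$ times the product of the densities of the types of these $j$ sets. We use the following case of Keevash's theorem~\cite[Theorem~3.2]{Keevash3}, which is derived from~\cite[Theorem~7.8]{Keevash2}.

\begin{lemma}\label{lem:keevash}
Let $H$ have $q$ vertices, and put $h=2^{50q^3}$. For every $\alpha>0$ there is $\delta>0$ such that the following holds for large $n$. Suppose that every class of $G$ has between $n/h$ and $n$ vertices, that $G$ is $H$-divisible and $(\delta,h)$-typical, and that every edge type of $H$ has density at least $\alpha$ in $G$. Then $G$ decomposes into copies of $H$ that respect the classes.
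\end{lemma}

We also use Chernoff's bound and its standard sequential form. If $0\leq Y_j\leq K$, and the conditional expectations of the $Y_j$ given the past always sum to at most $M$, then
\begin{equation}\label{eq:tail}
 \mathbb P\Bigl(\sum_jY_j>2M\Bigr)\leq e^{-M/(3K)}.
\end{equation}
Each bad event below has probability $\exp(-n^{\Omega(1)})$, and there are polynomially many of them, so we leave union bounds implicit.

\medskip
\noindent\textit{Inner and border blocks.}
For the rest of this section we assume the hypotheses of Theorem~\ref{thm:general}. Implied constants depend only on $d$ and $\eps$. Averaging $N(\varnothing,\sigma)$ over $\sigma$ gives $\eps n^d\leq|C(\varnothing)|\leq|B_i|(n+d)^{d-1}$. Hence each of the classes
\[
 A_1,\ B_1,\ \dots,\ A_r,\ B_r,\ \Sigma
\]
has between $\eps n/2$ and $n+d$ elements. All types refer to these classes.

A \emph{block} is a set $c+\sigma$, where $c$ is a cell and $\sigma$ a symbol. An \emph{edge} is a $d$-subset of a block, so it is either a cell or a line together with a symbol. A Latin coloring is a family of edge-disjoint blocks, and a Latin array is such a family covering every edge. Two blocks share at most one edge, every edge lies in $n$ blocks, and every $(d-1)$-set lies in at most $2n$ edges.

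An edge or block is \emph{inner} if it has at most $d-2$ old points. For a line $x\subseteq A$, let $M_x$ be the set of symbols missing from $x$ in the box, and let $B_x$ be the set of new points that complete $x$ to a cell. Thus $B_x$ is one of the $B_i$, and $|M_x|=|B_x|$. For $b\in B_x$ and $\sigma\in M_x$, we call $x+b+\sigma$ a \emph{border block}, and we call $x+b$ and $x+\sigma$ \emph{border edges}. The other edges of this block are the inner edges $x-a+b+\sigma$ with $a\in x$.

The set $E$ of edges not covered by the box consists of all inner and border edges. We regard~\eqref{eq:w} as a weight on blocks. A border block has weight $1/|B_x|$. An inner block has weight $\Theta(1/n)$: with $s=d-|S|$ we have $|C(S)|=\Theta(n^s)$ and
\[
 \eps n^{s-1}\leq N(S,\sigma)\leq\kappa(S)/n=O(n^{s-1}).
\]
By Lemma~\ref{lem:fractional}, the inner and border blocks through any edge of $E$ have total weight $1$.

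Put $L=\lceil4/\eps\rceil$. Let $H$ be the vertex-disjoint union of $L$ copies of the complete $d$-uniform hypergraph on an inner block, for each type of inner block. Its edge types are exactly the types of inner edges. Let $h$ be as in Lemma~\ref{lem:keevash}, so that $h\geq L$, and put
\[
 \xi=\frac1{100(d+1)^2},\qquad \eta=n^{-\xi/2}.
\]
A set of edges is \emph{sparse} if every $(d-1)$-set lies in $O(\eta n)$ of its members. A set of inner edges is \emph{quasirandom} if it is $(O(\eta),h)$-typical and every type of inner edge has density $\Omega(1)$ in it. Removing a sparse set from a quasirandom set leaves a quasirandom set.

The first lemma describes a position from which we can finish. The signed configurations in its proof are the octahedra of Graver and Jurkat~\cite{GraverJurkat} and Wilson~\cite{Wilson}.

\begin{lemma}\label{lem:completion}
Suppose that the edges left uncovered by some family of edge-disjoint blocks form a quasirandom set $R^*$ of inner edges. Suppose that $R^*$ contains exactly $N^*$ cells of each inner type, where $L$ divides $N^*$. Then $R^*$ decomposes into blocks.
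\end{lemma}

\begin{proof}
Since $n$ is admissible, the set of all edges is a sum of blocks. Subtracting the given family expresses $R^*$ as an integer combination $z$ of blocks. We first modify $z$ so that it involves only inner blocks.

Take a block $\{u_0,\dots,u_d\}$ and distinct further elements $u_0',\dots,u_d'$, with $u_j'$ in the same set $X_i$ or $\Sigma$ as $u_j$. For $J\subseteq\{0,\dots,d\}$, replace $u_j$ by $u_j'$ for $j\in J$, and give the resulting block the sign $(-1)^{|J|}$. This \emph{octahedron} has sum zero on every edge, so we may add multiples of it to $z$.

Let $c\subseteq A$ be a cell. Since $c\notin R^*$, the coefficients of the blocks $c+\sigma$ sum to zero. This part of $z$ is therefore an integer combination of differences $(c+\sigma)-(c+\sigma')$. Pair $\sigma$ with $\sigma'$, and pair the points of $c$ with new points. The resulting octahedron replaces the difference by blocks with fewer than $d$ old points. In this way we remove all blocks with $d$ old points.

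Next let $x\subseteq A$ be a line. No edge containing $x$ lies in $R^*$, so the coefficients of the blocks $x+b+\sigma$ form a $B_x\times\Sigma$ matrix with zero row and column sums. Such a matrix is an integer combination of patterns
\[
 (x+b+\sigma)-(x+b'+\sigma)-(x+b+\sigma')+(x+b'+\sigma').
\]
Pair $b$ with $b'$, pair $\sigma$ with $\sigma'$, and pair the points of $x$ with other new points. The resulting octahedron replaces the pattern by inner blocks. So we may assume that $z$ involves only inner blocks.

We can now check that $R^*$ is $H$-divisible. For a nonempty set $f$, the degree vector of $f$ in an inner block containing it equals that of the corresponding subset of a component of $H$. Summing with the coefficients of $z$ gives the condition for $f$. Each block contains exactly one cell, so the coefficients of the blocks of each inner type sum to $N^*$. Hence the degree vector of $\varnothing$ in $R^*$ is $N^*/L$ times its degree vector in $H$.

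Lemma~\ref{lem:keevash}, with $n+d$ in place of $n$, now decomposes $R^*$ into copies of $H$. The components of these copies are blocks.
\end{proof}

\medskip
\noindent\textit{The approximate extension.}
We next set aside a reserve of inner edges and cover almost all other edges of $E$. Property (d) provides the switchings that will complete the lines of the box.

\begin{lemma}\label{lem:approx}
There are a constant $\rho>0$, a set $R$ of inner edges, and a family $\cc M$ of edge-disjoint inner and border blocks using no edge of $R$, with the following properties.
\begin{enumerate}
\item[(a)] $R$ is quasirandom.
\item[(b)] $R$ contains $\rho n^d+O(\eta n^d)$ cells of each inner type.
\item[(c)] The set $Z$ of edges of $E\setminus R$ not covered by $\cc M$ is sparse.
\item[(d)] For every line $x\subseteq A$, every $b\in B_x$ and every $\sigma\in M_x$, there are $\Omega(n)$ blocks $x+b'+\sigma'$ in $\cc M$, with $b'\ne b$ and $\sigma'\ne\sigma$, such that all inner edges of $x+b+\sigma'$ and $x+b'+\sigma$ lie in $R$.
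\end{enumerate}
\end{lemma}

\begin{proof}
For an inner block $\varphi$, let $y(\varphi)$ be $\rho n^d$ divided by the number of blocks of its type. For a border block put $y(\varphi)=0$. For $e\in E$, let $p_e$ be the sum of $y$ over the inner and border blocks containing $e$. Each inner type has $\Theta(n^{d+1})$ blocks, so we can fix $\rho$ so small that $y\leq w$ and every $p_e\leq1/2$. For a border edge, $p_e=0$. For an inner edge, $p_e=\Omega(1)$, and $p_e$ depends only on the type of $e$. The sum of $p_e$ over the cells of one inner type is $\rho n^d$.

Put each edge $e$ in $R$ independently with probability $p_e$. Chernoff's bound gives (a) and (b).

Let $\Delta_0=n^{1/2}$. We define a $(d+1)$-uniform hypergraph $\Gamma$ with vertex set $E\setminus R$. Each inner or border block $\varphi$ with no edge in $R$ is placed in $\Gamma$, independently, with probability
\[
 \Delta_0\,\frac{w(\varphi)-y(\varphi)}{\prod_{e\subset\varphi}(1-p_e)}=O(n^{-1/2}).
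\]
The codegrees of $\Gamma$ are at most $1$. Condition on $e\notin R$. The blocks through $e$ share no other edge, so they belong to $\Gamma$ independently, with probabilities $\Delta_0(w(\varphi)-y(\varphi))/(1-p_e)$. These probabilities sum to $\Delta_0$. Hence, with high probability, every degree of $\Gamma$ is $(1\pm n^{-1/5})\Delta_0$.

For a $(d-1)$-set $f$, let $D_f$ be the number of edges of $E\setminus R$ containing $f$, and let $\omega_f(\varphi)\leq2$ be the number of edges of $\varphi$ containing $f$. Then
\[
 \omega_f(\Gamma)=(1\pm n^{-1/5})\Delta_0D_f.
\]

For $x,b,\sigma$ as in (d), let $\omega_{x,b,\sigma}$ be the indicator function of the blocks $x+b'+\sigma'$ that have the properties stated there. Let $B'$ be the set of $b'\in B_x-b$ for which the inner edges of $x+b'+\sigma$ lie in $R$. Let $M'$ be the set of $\sigma'\in M_x-\sigma$ for which the inner edges of $x+b+\sigma'$ lie in $R$. With high probability both sets have size $\Omega(n)$.

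These two sets depend only on edges containing $b$ or $\sigma$. The blocks $x+b'+\sigma'$ with $(b',\sigma')\in B'\times M'$ contain no such edge, and their inner edges are all distinct. So, given $B'$ and $M'$, these blocks belong to $\Gamma$ independently with probability $\Delta_0/|B_x|$. Thus $\omega_{x,b,\sigma}(\Gamma)=\Omega(\Delta_0n)$ with high probability.

Fix an outcome with all these properties. Apply Lemma~\ref{lem:nibble} with $\Delta=(1+n^{-1/5})\Delta_0$ to all $\omega_{x,b,\sigma}$, and to those $\omega_f$ with $D_f\geq n^{1/2}$. Each of these functions has total $\Omega(n)$ and maximum at most $2$, while $\Delta^{3/2}=O(n^{3/4})$, so the lemma applies. The resulting matching $\cc M$ has $\omega_{x,b,\sigma}(\cc M)=\Omega(n)$, which is (d). If $D_f\geq n^{1/2}$, it covers all but $O(\eta D_f)$ of the $D_f$ edges containing $f$. If $D_f<n^{1/2}$, then $D_f\leq\eta n$. This proves (c).
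\end{proof}

\medskip
\noindent\textit{Completing the lines of the box.}
The reserve contains no border edges, so the uncovered ones must be paired with each other.

\begin{lemma}\label{lem:border}
There is a family $\cc M'$ of edge-disjoint inner and border blocks that covers every border edge, such that the set $U$ of edges of $R$ that it covers is sparse and contains no cell, and the set $Z'$ of edges of $E\setminus R$ that it leaves uncovered is sparse.
\end{lemma}

\begin{proof}
Let $x\subseteq A$ be a line. Each block of $\cc M$ containing $x$ covers one edge $x+b$ and one edge $x+\sigma$. So $Z$ contains equally many edges of these two kinds, and it contains $O(\eta n)$ of each. Pair them arbitrarily, and call each resulting triple $(x,b,\sigma)$ a \emph{task}.

We process the tasks in turn. A \emph{candidate} for $(x,b,\sigma)$ is a block $x+b'+\sigma'$ as in Lemma~\ref{lem:approx}(d). It is \emph{available} if it has not yet been removed, and no inner edge of $x+b+\sigma'$ or $x+b'+\sigma$ has yet been used. Choose an available candidate uniformly at random and make the switch
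\[
 x+b'+\sigma'\quad\longrightarrow\quad x+b+\sigma',\quad x+b'+\sigma.
\]
The blocks remain edge-disjoint. The edges $x+b$ and $x+\sigma$ become covered, and $x+b'$ and $x+\sigma'$ stay covered. Let $U$ collect the edges of $R$ that are used, each of which contains a symbol. Let $F$ collect the inner edges of the removed blocks.

Stop if some $(d-1)$-set lies in more than $\sqrt\eta\,n$ edges of $U$. Distinct candidates for a task have distinct $b'$ and distinct $\sigma'$. Before we stop, the used edges through the sets $x-a+b$ and $x-a+\sigma$, for $a\in x$, therefore exclude $O(\sqrt\eta\,n)$ candidates. Earlier tasks on $x$ have removed $O(\eta n)$ more. So $\Omega(n)$ candidates are available, and any given $b'$, $\sigma'$ or candidate is chosen with conditional probability $O(1/n)$.

Fix a $(d-1)$-set $f$. A step adds $O(1)$ edges to $U\cup F$. Each is a subset of $x+b+\sigma+b'+\sigma'$ that does not contain both $b$ and $\sigma$. There are three ways in which such an edge can contain $f$.
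\begin{enumerate}
\item[(i)] The set $f$ contains neither $b'$ nor $\sigma'$. Then $f$ lies in $x+b$ or $x+\sigma$. Since $Z$ is sparse, this holds for $O(\eta n)$ tasks.
\item[(ii)] The set $f$ contains exactly one element $v$ of $\{b',\sigma'\}$. Then $f-v$ lies in $x+b$ or $x+\sigma$. For each $v\in f$ this holds for $O(\eta n^2)$ tasks, and each of them chooses $v$ with probability $O(1/n)$.
\item[(iii)] The set $f$ contains both $b'$ and $\sigma'$. Then $f$ lies in the removed block. At most $2n$ blocks of $\cc M$ contain $f$. Each is a candidate for $O(\eta n)$ tasks, and each such task chooses it with probability $O(1/n)$.
\end{enumerate}
The conditional expectations thus sum to $O(\eta n)$. By~\eqref{eq:tail}, with high probability $U\cup F$ is sparse, and in particular the process does not stop early. The set $Z'$ consists of $F$ and the inner edges of $Z$, so it is sparse.
\end{proof}

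\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $R$, $\cc M'$, $U$ and $Z'$ from Lemmas~\ref{lem:approx} and~\ref{lem:border}. The edges not covered by the box or by $\cc M'$ are those of $Z'\cup(R\setminus U)$, and all of them are inner. We shall cover each $e\in Z'$ by a block $e+v$ whose other edges lie in $R$. Here $v$ is a symbol if $e$ is a cell, and a new point otherwise. In the first case no further cell is used. In the second case exactly one cell of $R$ is used, and it has the same old points as $e$.

\smallskip
\noindent\textit{Balancing the types.}
For an inner cell type $\tau$, let $r_\tau$ be the number of cells of that type in $R$. Let $z_\tau$ be the number that the covering will use. By the preceding paragraph, $z_\tau$ is determined by $Z'$, and $z_\tau=O(\eta n^d)$. Let $N^*$ be the largest multiple of $L$ not exceeding $\min_\tau(r_\tau-z_\tau)$. By Lemma~\ref{lem:approx}(b),
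\[
 0\leq r_\tau-z_\tau-N^*=O(\eta n^d).
\]
For each $\tau$, choose this many cells of $R$ of type $\tau$ uniformly at random. Each cell is chosen with probability $O(\eta)$, so with high probability the set $W$ of chosen cells is sparse. Put
\[
 Z''=Z'\cup W,\qquad R'=R\setminus(U\cup W).
\]
Then $Z''$ is sparse and $R'$ is quasirandom.

\smallskip
\noindent\textit{Covering the sparse set.}
Process the edges $e\in Z''$ in turn. Choose $v$, of the kind described above, uniformly at random subject to the other edges of $e+v$ being unused edges of $R'$. Stop if some $(d-1)$-set lies in more than $\sqrt\eta\,n$ used edges.

Typicality, applied to the $d$ sets $e-u$ with $u\in e$, gives $\Omega(n)$ choices of $v$ for which all these edges lie in $R'$. Before we stop, only $O(\sqrt\eta\,n)$ of the choices involve a used edge. So each $v$ is chosen with conditional probability $O(1/n)$.

Fix a $(d-1)$-set $f$. If $f\subseteq e+v$, then either $f\subseteq e$, or $v\in f$ and $f-v\subseteq e$. The first case holds for $O(\eta n)$ edges $e\in Z''$. The second holds for $O(\eta n^2)$ pairs $(e,v)$, each of which occurs with probability $O(1/n)$. By~\eqref{eq:tail}, with high probability the used edges form a sparse set, and the process covers all of $Z''$.

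\smallskip
The edges that remain uncovered form a quasirandom set $R^*\subseteq R'$ with exactly $N^*$ cells of each inner type. Lemma~\ref{lem:completion} decomposes $R^*$ into blocks. We now have a family of edge-disjoint blocks that contains the box and covers every edge, and this is the required Latin array.
\end{proof}

\section{Boxes on the boundary}

When Ryser's inequalities hold with little or no margin, a small random deletion creates one. Theorem~\ref{thm:delete} is the case $r=d$ of the following statement.

\begin{theorem}\label{thm:general-delete}
Let $\eps>0$, and let $n$ be admissible and sufficiently large in terms of $d$ and $\eps$. If a box on $A$ satisfies $N(S,\sigma)\geq0$ for all $S$ and $\sigma$, then there is a set $D\subseteq A$, with at most $\eps n$ points in each $X_i$, such that the box induced on $A\setminus D$ extends to a Latin array.
\end{theorem}

\begin{proof}
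We may assume $\eps<1$. If $|A_i|\leq\eps n$ for some $i$, take $D=A_i$. No cell then remains, and admissibility finishes the proof. Otherwise put each point of $A$ in $D$ independently with probability $\theta=\eps/4$. With high probability $|D\cap X_i|\leq\eps n$ and $|A_i\setminus D|\geq\eps n/2$ for all $i$.

By Lemma~\ref{lem:fractional}, the box has a fractional extension $w$, and $w$ is also a fractional extension of the smaller box. Let $S\subseteq A$ be a face with $s=d-|S|\geq2$, and condition on $S\cap D=\varnothing$. By the same lemma, the value $N'(S,\sigma)$ for the smaller box is the sum of $w(c,\sigma)$ over the cells $c\supseteq S$ whose old points outside $S$ all lie in $D$.

The cells containing $S$ have total weight $\kappa(S)/n$, and each is counted with probability at least $\theta^d$. Hence $N'(S,\sigma)$ has expectation $\Omega(n^{s-1})$. Changing the decision for one point $v$ changes the sum by at most the weight of the cells containing $S+v$. Since $|S+v|<d$, this weight is $\kappa(S+v)/n=O(n^{s-2})$, or zero if $S+v$ is not a face.

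By the bounded differences inequality, $N'(S,\sigma)$ is at least half its expectation with probability $1-e^{-\Omega(n)}$. So, with high probability, the smaller box satisfies the hypotheses of Theorem~\ref{thm:general} for some $\eps'>0$ depending only on $d$ and $\eps$.
\end{proof}

In particular, Hall's theorem survives in every dimension once a few layers are removed.

\begin{corollary}\label{cor:hall}
Every $n\times\dots\times n\times k$ Latin box on $n$ symbols satisfies Ryser's inequalities. For fixed $d$ and $\eps$ and large $n$, it therefore extends after at most $\eps n$ layers are deleted in each direction.
\end{corollary}

\begin{proof}
We may assume $k<n$. In each empty cell, give weight $1/(n-k)$ to each symbol missing from the line through that cell in the last direction. In any plane containing the last direction, each symbol occurs $k$ times, so it is missing from exactly $n-k$ of the lines in that direction. It follows that these weights give a fractional extension. Now apply Lemma~\ref{lem:fractional} and Theorem~\ref{thm:delete}.
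\end{proof}

\section{Hardness of the exact problem}

We identify a Latin square on a set $Y$ with its set of triples (row, column, symbol), and also with the indicator function of that set. It is thus a subset of $Y^3$ meeting every axis-parallel line once. An $n\times n\times k$ Latin box is a sequence of $k$ disjoint Latin squares of order $n$. It extends exactly when the unused triples can be partitioned into Latin squares.

We reduce from $3$-edge-colorability of cubic graphs, which is NP-complete by Holyer's theorem~\cite{Holyer}. We first encode a graph as a set of triples, and then find a box that leaves only copies of this set unused.

\begin{lemma}\label{lem:gadget}
From a simple cubic graph $G$ one can construct, in polynomial time, a set $Y$, a set $D\subseteq Y^3$ meeting every line in three points, and Latin squares $\Lambda_1,\Lambda_2,\Lambda_3$ and $\Lambda_e^\pm$ on $Y$ for $e\in E(G)$, such that
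\begin{equation}\label{eq:signed}
 D=\Lambda_1+\Lambda_2+\Lambda_3+\sum_{e\in E(G)}(\Lambda_e^+-\Lambda_e^-),
\end{equation}
and $D$ can be partitioned into three Latin squares if and only if $G$ is $3$-edge-colorable.
\end{lemma}

\begin{proof}
Identify the vertices of $G$ with distinct elements of $F=\mathbb Z_2^\ell$, with $\ell$ as small as possible. Let $Y=F\times\mathbb Z_3$, and write $u_i$ for $(u,i)$. For $u,v\in F$, put
\[
 Q(u,v)=\{((u+v)_i,u_j,v_k):i,j,k\in\mathbb Z_3\}.
\]
Let $D_0$ be the union of these $3\times3\times3$ cubes. Every line meets $D_0$ in three points, all in one cube. Splitting $D_0$ according to $i+j+k$ gives three Latin squares $\Lambda_1,\Lambda_2,\Lambda_3$.

At each vertex of $G$, number the three edges $0,1,2$. Let $e=uv$ have number $i$ at $u$ and number $j$ at $v$, and put $t=u+v\ne0$. In the array $\{0_0,t_0\}\times\{u_0,v_0\}\times\{u_i,v_j\}$, remove the four points
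\[
 (0_0,u_0,u_i),\quad(0_0,v_0,v_j),\quad(t_0,u_0,v_j),\quad(t_0,v_0,u_i),
\]
which lie in $D_0$, and add the other four, which do not. The arrays of different edges are disjoint. Doing this for every edge gives a set $D$ with three points on every line.

The four removed points form a $2\times2$ subsquare. Since $|Y|$ is even, the cyclic Latin square of order $|Y|$ has such a subsquare, and relabeling gives a Latin square $\Lambda_e^-$ containing the four points. Switching the subsquare gives $\Lambda_e^+$. This proves~\eqref{eq:signed}.

A partition of $D$ into three Latin squares is a $3$-coloring of $D$ in which every line has three different colors. For a vertex $u$, the cube $Q(u,u)$ has lost the three collinear points $(0_0,u_0,u_i)$. For an edge $uv$, each of $Q(u,v)$ and $Q(v,u)$ has lost one point. All other cubes are intact.

Suppose that $G$ has a proper $3$-edge-coloring. Color each cube of $D_0$ as a Latin cube of order three, so that every removed point has the color of its edge. This is possible because the three edges at a vertex have different colors. Give the four added points of each edge the color of that edge. Every line keeps its set of colors, so $D$ is colored as required.

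Conversely, suppose that $D$ is so colored. Consider a $3\times3$ array with one cell removed, colored with three colors and with no repeat in a row or column. The color missing from the short row occurs twice in all, and the other colors occur three times. Hence the same color is missing from the short column.

It follows that, within $Q(u,v)$ for an edge $uv$, one color $\chi(u,v)$ is missing from all three lines through the removed point. It also follows that, within $Q(u,u)$, one color $\chi_u(i)$ is missing from the lines through $(0_0,u_0,u_i)$ in the first two directions. The eight intact lines of $Q(u,u)$ in the third direction contain each color eight times in all. So each color is deficient in exactly one of the three planes, and $\chi_u(0),\chi_u(1),\chi_u(2)$ are distinct.

Now let $e=uv$ be as above. The added point $(t_0,u_0,u_i)$ lies on the line in the first direction through $(0_0,u_0,u_i)$, and on a line through the removed point $(t_0,u_0,v_j)$ of $Q(u,v)$. Its color therefore equals both $\chi_u(i)$ and $\chi(u,v)$. In the same way, the color of $(t_0,v_0,v_j)$ equals both $\chi_v(j)$ and $\chi(u,v)$. Thus $\chi_u(i)=\chi_v(j)$, and these colors form a proper $3$-edge-coloring of $G$.
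\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is clearly in NP, and the last assertion is part of Corollary~\ref{cor:hall}. First let $d=3$, and apply Lemma~\ref{lem:gadget}. Put $m=|Y|$, $g=3+|E(G)|$ and $n=gm$. Let $J$ be the constant function $1$ on $Y^3$. For any Latin square $\Lambda$, shifting its symbols cyclically writes $J-\Lambda$ as a sum of $m-1$ Latin squares. By~\eqref{eq:signed},
\[
 gJ-D=\sum_{k=1}^3(J-\Lambda_k)+\sum_e(J-\Lambda_e^+)+\sum_e\Lambda_e^-
\]
is then a sum of $g(m-1)+|E(G)|=n-3$ Latin squares.

A point outside $D$ lies in $g$ of these squares, and we label its occurrences bijectively by $\mathbb Z_g$. A point of $D$ lies in $g-1$ of them, and we label its occurrences bijectively by $\mathbb Z_g\setminus\{0\}$. In each square, replace a point $(y_1,y_2,y_3)$ with label $\lambda$ by all triples
\[
 \bigl((y_1,a_1),(y_2,a_2),(y_3,a_3)\bigr)\qquad\text{with }a_1+a_2+a_3=\lambda\text{ in }\mathbb Z_g.
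\]
This standard product construction gives $n-3$ Latin squares on $Y\times\mathbb Z_g$. They are disjoint because different occurrences of a point have different labels. So they form an $n\times n\times(n-3)$ Latin box.

The unused triples are those with $(y_1,y_2,y_3)\in D$ and $a_1+a_2+a_3=0$. Collinear unused triples have the same $(a_1,a_2,a_3)$. Hence the unused triples form $g^2$ copies of $D$, and no line meets two copies. The box therefore extends if and only if $G$ is $3$-edge-colorable. The whole construction takes polynomial time.

For $d>3$, call this box $P$, identify its symbols with $\mathbb Z_n$, and take the box with entries
\[
 x_1+\dots+x_{d-3}+P(x_{d-2},x_{d-1},x_d).
\]
An extension of $P$ gives an extension of this box by the same formula. Conversely, setting $x_1=\dots=x_{d-3}=0$ in an extension of this box gives an extension of $P$.
\end{proof}

\begin{remark}
The margin in Theorem~\ref{thm:main} cannot be dropped even when all sides are far from $n$. Take one of Kochol's $m\times m\times k$ boxes~\cite{Kochol} that does not extend, with $k=\lfloor m/2\rfloor+1$. Stack it on a Latin cube of order $m$ with $m$ other symbols. The result is an $m\times m\times(m+k)$ box on $n=2m$ symbols. Any extension of it would extend Kochol's box, since each stacked line misses only symbols of that box. Yet it has a fractional extension: arrange a fractional extension of Kochol's box and seven Latin cubes in a $2\times2\times2$ pattern, alternating the two symbol sets.
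\end{remark}

\section{Balanced boxes and large sets}

Theorem~\ref{thm:main} applies to every box in which the symbols are spread evenly over the two-dimensional sections.

\begin{corollary}
Let $d\geq3$ and $0<\eps<1/2$, and let $n$ be sufficiently large. Suppose that a Latin box on $n$ symbols has $\eps n\leq m_i\leq(1-\eps)n$ for all $i$. Suppose also that, for all $i\ne j$, every symbol occurs $m_im_j/n\pm\eps^dn/2$ times in every section with directions $i$ and $j$. Then the box extends.
\end{corollary}

\begin{proof}
A section of dimension $s$ is a disjoint union of at most $n^{s-2}$ parallel two-dimensional sections. So the second term of~\eqref{eq:ryser} has absolute value at most $\eps^dn^{s-1}/2$. The first term is at least $\eps^dn^{s-1}$. Apply Theorem~\ref{thm:main} with $\eps^d/2$ in place of $\eps$.
\end{proof}

For $r=1$, Theorems~\ref{thm:general} and~\ref{thm:general-delete} are the higher-dimensional forms of Cruse's theorem. The three-dimensional case reads as follows.

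\begin{corollary}
Let $\eps>0$, let $v\equiv1$ or $3\pmod6$ be sufficiently large, and let $\eps v\leq m\leq v$. Suppose that the triples of an $m$-set are partitioned into $v-2$ partial Steiner triple systems. For this partition to extend to a large set of Steiner triple systems of order $v$, it is necessary that
\begin{enumerate}
\item[(a)] every point lies in at least $m-(v+1)/2$ triples of each system, and
\item[(b)] each system has at most $\bigl(\binom m3+\binom{v-m}3\bigr)/(v-2)$ triples.
\end{enumerate}
It is sufficient that {\rm(a)} holds with $\eps v$ to spare and {\rm(b)} holds with $\eps v^2$ to spare.
\end{corollary}

\begin{proof}
Take $d=3$, $r=1$ and $n=v-2$. This value is admissible by the theorem of Lu and Teirlinck~\cite{Teirlinck}. For an old point $a$,
\[
 N(\{a\},\sigma)=\mu(\{a\},\sigma)+\frac{\binom{v-m}2-\binom{m-1}2}{v-2}
 =\mu(\{a\},\sigma)-m+\frac{v+1}2.
\]
Similarly, $N(\varnothing,\sigma)$ is the bound in (b) minus the number of triples with symbol $\sigma$. Necessity follows from Lemma~\ref{lem:fractional}, and sufficiency from Theorem~\ref{thm:general}.
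\end{proof}

\begin{remark}
Our proofs require $n$ to be extremely large, and they do not determine the least margin that guarantees an extension. Likewise, Theorems~\ref{thm:delete} and~\ref{thm:hard} show that the number of layers that must be deleted is $o(n)$ and is sometimes positive. We do not know whether it is bounded in terms of $d$ alone.
\end{remark}

\end{document}
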